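\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}
\renewcommand\Im{\operatorname{Im}}
\renewcommand\Re{\operatorname{Re}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\jap}[1]{\langle#1\rangle}
\newcommand{\bbT}{{\mathbb T}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\calY}{{\mathcal Y}}
\newcommand{\calL}{{\mathcal L}}
\newcommand{\calM}{{\mathcal M}}
\newcommand{\calN}{{\mathcal N}}
\newcommand{\bw}{{\mathbf w}}
\newcommand{\wt}{\widetilde}
\newcommand{\ov}{\overline}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
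\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{corollary}[theorem]{\bf Corollary}

\begin{document}

\title[Ill-posedness of the half-wave equation]{Resonant singular values and ill-posedness of the cubic half-wave equation below the energy space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Half-wave equation, cubic Szeg\H{o} equation, Hankel operators, non-uniqueness, norm inflation}


\begin{abstract}
We prove that the flow of the defocusing cubic half-wave equation, on the line or on the circle, has no continuous extension to any open subset of the critical space $L^2$. For a dense set of initial data, smooth approximations converge to two different trajectories. We also prove norm inflation at every point of $H^s$, $0<s<1/2$, for both signs of the nonlinearity and for the cubic Szeg\H{o} equation. Both proofs perturb the datum by small rational functions whose Hankel operators have prescribed singular values.
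\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec.a}

\subsection{The cubic half-wave equation at low regularity}

Let $X$ be the line $\bbR$ or the circle $\bbT=\bbR/2\pi\bbZ$, and let $D=-i\partial_x$. We write $H^s$ for the Sobolev space of order $s$ on $X$, $\bbP_+$ for the projection onto non-negative frequencies, and $H^s_+=\bbP_+H^s$. Data and solutions are called \emph{smooth} if they belong to all Sobolev spaces. The \emph{cubic half-wave equation} is
\begin{equation}
i\partial_tu=\abs{D}u+\kappa\abs{u}^2u,\qquad x\in X,
\label{hw}
\end{equation}
where $\kappa=1$ in the defocusing case and $\kappa=-1$ in the focusing case. The $L^2$ norm is conserved, and on the line it is invariant under the scaling of the equation. For $s\geq1/2$, equation \eqref{hw} is locally well-posed in $H^s$, and globally so if $\kappa=1$; see \cite{GG2,Po2,KLR}.

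Below the energy space $H^{1/2}$, Georgiev, Tzvetkov and Visciglia \cite{GTV} proved that the solution map on the circle is not uniformly continuous on bounded sets for $1/4<s<1/2$. On the line, Choffrut and Pocovnicu \cite{CP} proved this for $0<s<1/2$ and obtained norm inflation for $s<0$. They pointed out that a merely continuous flow might still exist for $0\leq s<1/2$. This possibility is supported by the behaviour of the resonant part of \eqref{hw}, the \emph{cubic Szeg\H{o} equation} of G\'erard and Grellier \cite{GG1},
\begin{equation}
i\partial_tu=\bbP_+(\abs{u}^2u),\qquad u=\bbP_+u.
\label{sz}
\end{equation}
Uniform continuity fails for \eqref{sz} too. Nevertheless, G\'erard and Koch \cite{GK} extended its flow on the circle to $BMO$, and G\'erard and Pushnitski \cite{GP2,GP3} extended it continuously to the whole of $L^2_+$, on the circle and on the line.

We show that the defocusing half-wave equation has no continuous flow for any $0\leq s<1/2$. Our main result concerns the critical space.

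\begin{theorem}\label{thm.L2}
Let $\kappa=1$ and $T>0$. For every $u_0$ in a dense subset of $L^2(X)$, there are smooth solutions $u_1,u_2,\dots$ of \eqref{hw} and two functions $u,\wt u\in C([0,T];L^2)$ such that
$$
u_{2k}\to u,\quad u_{2k+1}\to\wt u\quad\text{in }C([0,T];L^2),\qquad u(0)=\wt u(0)=u_0,
$$
and $u(t_k)\neq\wt u(t_k)$ for a sequence of positive times $t_k\to0$.
\end{theorem}

Between the critical space and the energy space we prove norm inflation.

\begin{theorem}\label{thm.infl}
Let $\kappa=\pm1$, $0<s<1/2$, $u_0\in H^s$ and $\eps>0$. Then there are $t_*\in(0,\eps)$ and a smooth solution $u$ of \eqref{hw} on $[0,t_*]$ such that
$$
\norm{u(0)-u_0}_{H^s}<\eps,\qquad \norm{u(t_*)}_{H^s}>1/\eps.
$$
The same is true for \eqref{sz} and $u_0\in H^s_+$.
\end{theorem}

Say that \eqref{hw} is \emph{well-posed} on an open set $\mathcal U\subset H^s$ if, for some $T>0$, the solution map on smooth data extends continuously to a map $\mathcal U\to C([0,T];H^s)$. The two theorems immediately give the following statement, so that among $s\geq0$ the known range $s\geq1/2$ is optimal.

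\begin{corollary}
For $0\leq s<1/2$, the defocusing equation \eqref{hw} is not well-posed on any non-empty open subset of $H^s(X)$.
\end{corollary}

Theorem~\ref{thm.L2} is a statement about limits of smooth solutions. The nonlinearity is not defined on $L^2$, and we do not claim that $u$ and $\wt u$ solve \eqref{hw} in the sense of distributions. The proof uses a resonance which is absent for $\kappa=-1$, and we leave the focusing case in $L^2$ open. Norm inflation above the scaling exponent was recently found by Shen and Wang \cite{SW} for a different equation, the hyperbolic cubic Schr\"odinger equation on $\bbT^2$.

\subsection{Profiles and the exchange theorem}

Theorem~\ref{thm.L2} follows by iterating a statement about highly oscillating solutions. A \emph{profile} is a function $U(t,x,y)=\sum_{n\geq0}U_n(t,x)e^{iny}$ of $x\in X$ and $y\in\bbT$. For a \emph{direction} $\iota=\pm1$ and a large integer $N$, set
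$$
(E_NU)(t,x)=U\bigl(t,x,N(\iota x-t)\bigr).
$$
Let $\Pi$ be the projection onto the harmonics $e^{iny}$ with $n\geq0$, and define $L$ by $(LU)_0=\abs{D}U_0$ and $(LU)_n=\iota DU_n$ for $n\geq1$. The \emph{profile equation with shift} $\omega\geq0$ is
\begin{equation}
i\partial_tU=LU+\omega(U-U_0)+\Pi(\abs{U}^2U).
\label{prof}
\end{equation}
If $\omega=0$, then $E_NU$ is close to a solution of the defocusing equation \eqref{hw}; see Lemma~\ref{lma.av}. If $\omega>0$, the oscillating part of $E_NU$ rotates at the wrong speed.

Fix $T>0$. We call $(U,\wt U)$ an \emph{admissible pair} if $U$ and $\wt U$ are smooth solutions of \eqref{prof} on $[0,T]$ with the same direction and the same initial datum, this datum is not constant in $y$, the shift of $U$ is zero and the shift of $\wt U$ is positive. We denote by $\norm{\cdot}$ the norm of $L^2(X\times\bbT,dx\,dy/2\pi)$, which is the norm of $L^2(X)$ for functions independent of $y$. Its supremum over $t\in[0,T]$ is denoted by $\norm{\cdot}_T$.

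\begin{theorem}\label{thm.ex}
Let $(U,\wt U)$ be an admissible pair and let $\eps>0$. Then for every sufficiently large $N$ there is an admissible pair $(V,\wt V)$ of the opposite direction such that
$$
\norm{V-E_N\wt U}_T+\norm{\wt V-E_NU}_T<\eps.
$$
\end{theorem}

Thus an arbitrarily small change of the datum in $L^2$ exchanges the true evolution with the wrong one.

\subsection{Prescribing singular values}

Our starting point is the work of G\'erard and Pushnitski \cite{GP1} on the inverse spectral problem for the Hankel operators $H_u:f\mapsto\bbP_+(u\ov f)$. They prove that turbulent solutions of \eqref{sz} on the line are generic by appending one more singular value to a rational datum. The new singular value is multiple, and this resonance changes the dynamics although the perturbation is small.

We use this idea twice, with large singular values in place of small ones. In Theorem~\ref{thm.infl} the perturbation has one singular value of high multiplicity and is given by the inverse formula of \cite{GP1}. In Theorem~\ref{thm.ex} the perturbation is a rational function of $e^{iy}$, and its singular values $\sigma_1,\dots,\sigma_J$ satisfy $\sigma_j^2\approx2jN$. Here $2jN$ is the time frequency of the $j$-th harmonic of $E_NU$, seen from a frame moving in the opposite direction. Near this resonance a very small mass acts on the $j$-th harmonic as a potential of order one, and these potentials can be tuned to imitate the shift $\omega$.

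Several other ingredients have precedents. The rational profiles come from \cite{GG1}. The same resonance drives the exponentially growing solutions of Xu \cite{Xu}, which Chen \cite{Ch} transferred to \eqref{hw}; we work next to the unstable region rather than inside it. The use of the Wiener algebra in geometric optics follows \cite{CDS}, and the expansion in Section~\ref{sec.d} rests on a transparency property in the sense of Joly, M\'etivier and Rauch \cite{JMR}. The alternation between even and odd scales as a source of non-uniqueness from critical data appears in the work of Coiculescu and Palasek \cite{CoP} on the Navier--Stokes equations.

\subsection{The case of the cubic Szeg\H{o} equation}

Solutions of \eqref{sz} contain no waves moving in opposite directions, and Theorem~\ref{thm.L2} is false for them. Indeed, by \cite{GP2,GP3}, for each $t$ the flow map of \eqref{sz} extends to a continuous map $\Phi(t)$ of $L^2_+(X)$. Theorem~\ref{thm.infl} shows that there is a gap between this result and the theory in $H^{1/2}_+$.

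\begin{corollary}\label{cr.sz}
Let $0<s<1/2$. For every $u_0$ in a dense $G_\delta$ subset of $H^s_+(X)$,
$$
\limsup_{t\to0+}\norm{\Phi(t)u_0}_{H^s}=\infty.
$$
If $X=\bbR$, this subset can be chosen so that $\Phi(t)u_0\notin H^s$ for every rational $t>0$.
\end{corollary}

\subsection{The structure of the paper}

Section~\ref{sec.b} relates the profile equation to \eqref{hw}. In Section~\ref{sec.c} we reduce it, for profiles of rank one, to a half-wave equation coupled with oscillators. Section~\ref{sec.d} computes the potential created by these oscillators when the singular values are large. In Section~\ref{sec.e} we choose the singular values and prove Theorem~\ref{thm.ex}, and in Section~\ref{sec.f} we deduce Theorem~\ref{thm.L2}. Section~\ref{sec.g} proves Theorem~\ref{thm.infl} and Corollary~\ref{cr.sz}; from the preceding sections it uses only Lemma~\ref{lma.st}.

In Sections~\ref{sec.b}--\ref{sec.f}, $\kappa=1$ and $T$ is fixed.

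\section{The profile equation}\label{sec.b}

\subsection{Function spaces and stability}

Let $W$ be the Wiener algebra of functions on $X$ with integrable (or summable) Fourier transform, normalised so that $\norm{f}_{L^\infty}\leq\norm{f}_W$ and $\norm{fg}_W\leq\norm{f}_W\norm{g}_W$. Let $Y=W\cap L^2$, with the sum of the two norms. Then $\norm{fg}_Y\leq\norm{f}_W\norm{g}_Y$. Complex conjugation, multiplication by $e^{iNx}$ and unimodular Fourier multipliers are isometries of $Y$.

Let $\calY$ be the Banach algebra of functions $U=\sum_{n\in\bbZ}U_n(x)e^{iny}$ with $\norm{U}_{\calY}=\sum_n\norm{U_n}_Y<\infty$. The map $E_N$ respects products and conjugation, and $\norm{E_NU(t)}_Y\leq\norm{U(t)}_{\calY}$. Call a function \emph{elementary} if it has the form $\phi(t)g(x)e^{iny}$, where $\phi\in C^1$ and $g\in Y$ has compactly supported Fourier transform. Elementary functions span a dense subspace of $C([0,T];\calY)$. It follows that for every $U\in C([0,T];\calY)$,
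\begin{equation}
\norm{E_NU(t)}\to\norm{U(t)}\quad\text{as $N\to\infty$, uniformly on $[0,T]$,}
\label{b1}
\end{equation}
since for finite sums of elementary functions the two sides agree when $N$ is large.

Consider an equation $i\partial_tw=\calM w+\calN(t,w)$ in a Banach space $B$, where $e^{-it\calM}$ is a strongly continuous group of isometries and $\calN$ is continuous. The \emph{defect} of $w\in C([0,T];B)$ relative to a datum $w_0$ is
$$
\sup_{0\leq t\leq T}\Bigl\lVert w(t)-e^{-it\calM}w_0+i\int_0^te^{-i(t-t')\calM}\calN(t',w(t'))\,dt'\Bigr\rVert_B.
$$
The contraction principle and Gronwall's inequality give the following standard fact.

\begin{lemma}\label{lma.st}
Suppose that $\sup_t\norm{w(t)}_B\leq R$, that $\calN(t,\cdot)$ is $C$-Lipschitz on the ball of radius $R+1$, and that $w$ has defect $\delta<e^{-CT}$. Then the solution with datum $w_0$ exists on $[0,T]$ and stays within $\delta e^{CT}$ of $w$.
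\end{lemma}

We shall also need the profile equation with a \emph{potential} $\Omega$:
\begin{equation}
i\partial_tU=LU+\Omega U+\Pi(\abs{U}^2U),\qquad(\Omega U)_n(t,x)=\Omega_n(x+\iota t)U_n(t,x).
\label{pot}
\end{equation}
The functions $\Omega_n$, $n\geq0$, will be real and bounded in each $H^k$, uniformly in $n$. Lemma~\ref{lma.st} applies to \eqref{hw} in $Y$, and to \eqref{prof} and \eqref{pot} in $\Pi\calY$. Since these norms control the $L^\infty$ norm, the usual tame product estimate shows that a solution with smooth datum belongs to $C^\infty([0,T];H^k)$ for all $k$.

\subsection{Averaging}

\begin{lemma}\label{lma.av}
Let $U$ be a smooth solution of \eqref{prof} on $[0,T]$ with $\omega=0$, and let $u$ solve \eqref{hw} with $u(0)=E_NU(0)$. Then $\norm{u-E_NU}_T\to0$ as $N\to\infty$.
\end{lemma}
\begin{proof}
The functions $E_NU$ are bounded in $Y$, so by Lemma~\ref{lma.st} it suffices to show that their defect tends to zero. By Duhamel's formula for $U$, this follows from the two limits
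\begin{gather*}
e^{-it\abs{D}}E_NU(0)-E_N\bigl(e^{-itL}U(0)\bigr)\to0,
\\
\int_0^te^{-i(t-t')\abs{D}}E_NG(t')\,dt'-E_N\int_0^te^{-i(t-t')L}\Pi G(t')\,dt'\to0
\end{gather*}
in $C([0,T];Y)$, where $G=\abs{U}^2U$. The left sides are linear in $U(0)$ and in $G$, with bounds independent of $N$, so we may take these functions to be elementary. For a harmonic $n\geq0$, both expressions vanish when $N$ is large. For $n<0$ we have $\Pi G=0$, and the Fourier transform of the first integrand contains the factor $e^{it'(\abs{\xi}+\abs{n}N)}$. Integration by parts in $t'$ gives the bound $O(1/N)$.
\end{proof}

\section{Profiles of rank one}\label{sec.c}

\subsection{Reduction to ordinary differential equations}

We look for solutions of \eqref{prof} with direction $\iota=-1$ in the form
\begin{equation}
V(t,x-t,y)=v(t,x)+\frac{c(t,x)e^{iy}}{1-p(t,x)e^{iy}},\qquad\abs{p}<1.
\label{c1}
\end{equation}
Set
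$$
\sigma=\frac{\abs{c}}{1-\abs{p}^2},\qquad m=\frac{\abs{c}^2}{1-\abs{p}^2}=\sigma^2(1-\abs{p}^2),\qquad F=\sigma^2c\,\ov p.
$$
Here $\sigma$ is the singular value of the rank one Hankel matrix $(cp^{j+k})_{j,k\geq0}$, and $m$ is the mean square in $y$ of the last term in \eqref{c1}.

The function $g=e^{iy}/(1-pe^{iy})$ satisfies $(1-\abs{p}^2)\abs{g}^2=1+pg+\ov{pg}$. Using this identity, we find
\begin{multline*}
\Pi\bigl(\abs{v+cg}^2(v+cg)\bigr)=(\abs{v}^2+2m)v+F
\\
+\bigl((2\abs{v}^2+\sigma^2)c+2mvp\bigr)g+(c\ov v+mp)cg^2.
\end{multline*}
Since $\partial_tg=g^2\partial_tp$, the function $V$ solves \eqref{prof} provided that
\begin{gather}
i\partial_tv=(\abs{D}+D)v+(\abs{v}^2+2m)v+F,
\label{c2}
\\
i\partial_tc=(\omega+2\abs{v}^2+\sigma^2)c+2mvp,\qquad i\partial_tp=c\ov v+mp.
\label{c3}
\end{gather}
Equations \eqref{c3} give
\begin{equation}
\partial_t(1-\abs{p}^2)=-2\Im(c\,\ov p\,\ov v),\qquad\partial_t\abs{c}^2=2m\,\partial_t(1-\abs{p}^2).
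\label{c4}
\end{equation}
Hence $\sigma=\sigma(x)$ is independent of $t$. Using $\sigma^2\abs{p}^2=\sigma^2-m$ and $\sigma^2\abs{c}^2=m^2$, we then obtain
\begin{equation}
i\partial_tF=(\omega+\sigma^2+2\abs{v}^2-m)F+m(2\sigma^2-3m)v,\qquad\partial_tm=-2\Im(F\ov v).
\label{c5}
\end{equation}
For a given $\sigma\in C_c^\infty(X)$, equations \eqref{c2} and \eqref{c5} form a closed system for $(v,F,m)\in Y^3$. Its nonlinearity is polynomial, so it remains regular in the limit $\abs{p}\to1$.

\subsection{Finitely many singular values}

Given constants $\sigma_1,\dots,\sigma_J>0$, consider the following system for $(v,z_1,\dots,z_J)$, in which $q_j=(\sigma_j^2-\abs{z_j}^2)^{1/2}$:
\begin{equation}
\begin{aligned}
i\partial_tv&=(\abs{D}+D)v+\Bigl(\abs{v}^2+2\sum_j\abs{z_j}^2\Bigr)v+\sum_jq_jz_j^2,
\\
i\partial_tz_j&=\tfrac12\bigl(\omega+\sigma_j^2+2\abs{v}^2-\abs{z_j}^2\bigr)z_j+q_jv\ov{z_j}-\frac{\Re(\ov vz_j^2)}{2q_j}z_j.
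\end{aligned}
\label{osc}
\end{equation}
From now on, $\zeta_1,\dots,\zeta_J$ denote non-zero real functions in $C_c^\infty(X)$ with pairwise disjoint supports.

\begin{lemma}\label{lma.lift}
Let $v(0)$ be smooth, let $z_j(0)=\zeta_j$ and assume $\max\abs{\zeta_j}<\sigma_j$. There are smooth profile data $V_\eta(0)$, $0<\eta<1$, independent of $\omega$ and not constant in $y$, with the following property. Suppose that for some $\omega$ the system \eqref{osc} has a smooth solution on $[0,T]$ with these data and with $\sup\abs{z_j}<\sigma_j$. Then for small $\eta$ the solution $V_\eta$ of \eqref{prof} with direction $-1$ and shift $\omega$ exists on $[0,T]$, and
$$
\norm{V_\eta(t)-v(t,\cdot+t)}^2\to\sum_j\norm{z_j(t)}^2\quad\text{as $\eta\to0$, uniformly on $[0,T]$.}
$$
\end{lemma}
\begin{proof}
Choose a non-negative $\sigma\in C_c^\infty(X)$ equal to $\sigma_j$ on $\supp\zeta_j$ for each $j$. Define $V_\eta(0)$ by \eqref{c1}, with the given $v(0)$ and with
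$$
p(0)=(1-\eta)\Bigl(1-\sum_j\zeta_j^2/\sigma_j^2\Bigr)^{1/2},\qquad c(0)=\sigma\,(1-p(0)^2).
$$

By the second equation of \eqref{osc}, $z_j(t)$ vanishes wherever $\zeta_j$ does. The same equation gives $\partial_t\abs{z_j}^2=-2q_j\Im(\ov vz_j^2)$ and $\partial_tq_j=\Im(\ov vz_j^2)$, and so
$$
i\partial_t(q_jz_j^2)=(\omega+\sigma_j^2+2\abs{v}^2-\abs{z_j}^2)q_jz_j^2+(2q_j^2\abs{z_j}^2-\abs{z_j}^4)v.
$$
Thus $v$, $F=\sum q_jz_j^2$ and $m=\sum\abs{z_j}^2$ solve \eqref{c2}, \eqref{c5}. As $\eta\to0$, the values of $F$ and $m$ associated with $V_\eta(0)$ converge in $C_c^\infty(X)$ to the initial values of this solution. By Lemma~\ref{lma.st}, for small $\eta$ they generate a solution $(v_\eta,F_\eta,m_\eta)$ of \eqref{c2}, \eqref{c5} on $[0,T]$. It is smooth and converges to $(v,F,m)$ in $C([0,T];Y^3)$.

Now solve \eqref{c3} for each $x$, with $v_\eta$ in place of $v$. By \eqref{c4},
$$
\abs{\partial_t(1-\abs{p}^2)}\leq2\sigma\abs{v_\eta}(1-\abs{p}^2).
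$$
Therefore $c$ and $p$ are infinitely differentiable on $[0,T]\times X$, $\sup\abs{p}<1$, and $c$ is supported in $\supp\sigma$. By uniqueness for the ordinary differential equations \eqref{c5}, the associated $F$ and $m$ equal $F_\eta$ and $m_\eta$. Hence \eqref{c1} defines a smooth solution $V_\eta$ of \eqref{prof}. Finally,
$$
\norm{V_\eta(t)-v(t,\cdot+t)}^2=\norm{v_\eta(t)-v(t)}^2+\int_{\supp\sigma}m_\eta(t,x)\,dx,
$$
and we pass to the limit.
\end{proof}

\section{Large singular values and the effective potential}\label{sec.d}

\subsection{The set-up}

Fix $\zeta_1,\dots,\zeta_J$ and rational numbers $\nu_1,\dots,\nu_J>0$ and $\beta\geq0$ such that none of the numbers $\gamma_j=\nu_j+\beta$ is an integer. We study \eqref{osc} with
\begin{equation}
\sigma_j^2=2\nu_jN,\qquad\omega=2\beta N,\qquad N\to\infty.
\label{d1}
\end{equation}
Define a potential by
\begin{equation}
\Omega_n(x)=2\sum_{j=1}^J\Bigl(1+\frac{\nu_j}{n-\gamma_j}\Bigr)\zeta_j(x)^2,\qquad n\geq0.
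\label{d2}
\end{equation}

\begin{proposition}\label{prp.eff}
Let $U$ be a smooth solution of \eqref{pot} on $[0,T]$ with direction $\iota=1$ and potential \eqref{d2}. For large $N$, the system \eqref{osc}, \eqref{d1} with data $v(0)=E_NU(0)$, $z_j(0)=\zeta_j$ has a smooth solution on $[0,T]$ with $\abs{z_j}\leq\sigma_j/2$. Uniformly on $[0,T]$,
$$
\norm{v(t,\cdot+t)-E_NU(t)}=O(N^{-1/2}),\qquad\norm{z_j(t)}=\norm{\zeta_j}+O(N^{-1/2}).
$$
\end{proposition}

In this section, constants may depend on everything except $N$. Put $h=N^{-1/2}$ and $\alpha_j=\sqrt{2\nu_j}$, so that $\sigma_j=\alpha_j/h$. For $w=(v,z_1,\dots,z_J)$, the system reads
\begin{equation}
i\partial_tw=\calM w+h^{-1}Q(w,w)+R(h,w).
\label{d3}
\end{equation}
Here $\calM=\diag(\abs{D}+D,\gamma_1N,\dots,\gamma_JN)$, and $Q$ is the symmetric real-bilinear map with
$$
Q(w,w)=\Bigl(\sum_j\alpha_jz_j^2,\ \alpha_1v\ov{z_1},\dots,\alpha_Jv\ov{z_J}\Bigr).
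$$
Both $q_j-\sigma_j$ and $1/q_j$ are infinitely differentiable functions of $(h,z_j)$ for $\abs{hz_j}<\alpha_j$, and both vanish at $h=0$. So $R$ is infinitely differentiable in this region, $R(h,0)=0$, and $R(0,w)$ has the components
$$
\Bigl(\abs{v}^2+2\sum_j\abs{z_j}^2\Bigr)v\qquad\text{and}\qquad\bigl(\abs{v}^2-\tfrac12\abs{z_j}^2\bigr)z_j.
$$
Because of the factor $h^{-1}$, Lemma~\ref{lma.st} is of no use for \eqref{d3}. Instead we combine an accurate approximate solution with an energy estimate.

\subsection{An approximate solution}

Set $v_n(t,x)=U_n(t,x-t)$ and
\begin{gather*}
\theta_j=\Bigl(\frac{\nu_j}{\gamma_j}-\frac12\Bigr)\zeta_j^2+\sum_{n\geq0}\Bigl(1+\frac{\nu_j}{n-\gamma_j}\Bigr)\abs{v_n}^2,
\\
v^0=\sum_{n\geq0}v_ne^{in(y-2\tau)},\qquad z_j^0=\zeta_j\exp\Bigl(-i\gamma_j\tau-i\int_0^t\theta_j\,dt'\Bigr).
\end{gather*}
Let $w^0(t,x)$ be the value of $(v^0,z_1^0,\dots,z_J^0)$ at $y=Nx$, $\tau=Nt$. Its first component is $E_NU(t,x-t)$. Since $\theta_j$ is real, $\abs{z_j^0}=\abs{\zeta_j}$.

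\begin{lemma}\label{lma.app}
For small $h$ there is a smooth function $w^a$ which satisfies \eqref{d3} on $[0,T]$ with an additional term $r$ on the right side, such that
\begin{gather*}
\norm{r}_T+h^2\norm{\partial_xr}_T\leq Ch^5,
\\
\norm{w^a(0)-w^0(0)}+h^2\norm{\partial_x(w^a(0)-w^0(0))}\leq Ch^6,
\\
\norm{w^a-w^0}_T+\norm{w^a-w^0}_{L^\infty}+h^2\norm{\partial_x(w^a-w^0)}_{L^\infty}\leq Ch.
\end{gather*}
\end{lemma}
\begin{proof}
\emph{Step 1: fast variables.}
Let $d$ be a common denominator of the $\gamma_j$. We seek $w^a=\bw(t,x,Nx,Nt)$, where $\bw(t,x,y,\tau)$ is $2\pi$-periodic in $y$ and $2\pi d$-periodic in $\tau$. We define two operators by their action on a mode $f(x)e^{i(ny-\lambda\tau)}$, with $n\in\bbZ$ and $\lambda\in d^{-1}\bbZ$. Write $n_+=\max(n,0)$.
\begin{itemize}
\item $\calL$ multiplies the $v$-component by $\lambda-2n_+$ and the $z_j$-component by $\lambda-\gamma_j$.
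\item $\Lambda$ annihilates the $z_j$-components. On the $v$-component it acts as $2D$ if $n>0$, as $\abs{D}+D$ if $n=0$, and as zero if $n<0$.
\end{itemize}
We shall solve approximately
\begin{equation}
i\partial_t\bw+h^{-2}\calL\bw=\Lambda\bw+h^{-1}Q(\bw,\bw)+R(h,\bw).
\label{d4}
\end{equation}

Let $P$ be the orthogonal projection onto $\Ker\calL$. It commutes with $\Lambda$. The eigenvalues of $\calL$ lie in $d^{-1}\bbZ$, so $\calL^{-1}(I-P)$ is bounded on every Sobolev space. If $a,a'\in\Ker\calL$, then the $v$-component of $Q(a,a')$ contains only the frequencies $\lambda=2\gamma_j$, and its $z_j$-component only frequencies $\lambda\in2\bbZ-\gamma_j$. Since $\gamma_j\notin\bbZ$, we obtain
$$
PQ(a,a')=0,\qquad a,a'\in\Ker\calL.
$$
Writing $\bw=a+hb$ with $Pa=a$ and $Pb=0$, we transform \eqref{d4} into
\begin{align}
i\partial_ta&=\Lambda a+2PQ(a,b)+hPQ(b,b)+PR(h,a+hb),
\label{d5}
\\
\calL b&=(I-P)\bigl(Q(a+hb,a+hb)+hR(h,a+hb)\bigr)-h^2(i\partial_t-\Lambda)b.
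\label{d6}
\end{align}
We solve this system in formal series $a=\sum h^ka_k$, $b=\sum h^kb_k$.

\emph{Step 2: the leading order.}
Take $a_0=(v^0,z^0_1,\dots,z^0_J)\in\Ker\calL$. Then \eqref{d6} gives $b_0=\calL^{-1}Q(a_0,a_0)$, with the components
$$
v^1=\sum_j\frac{\alpha_j}{2\gamma_j}(z_j^0)^2,\qquad z_j^1=\alpha_j\ov{z_j^0}\sum_{n\geq0}\frac{v_ne^{in(y-2\tau)}}{2(n-\gamma_j)}.
$$
Let us check \eqref{d5} at order zero. The nonlinear terms in its $v$-component are
$$
P\Bigl(2\sum_j\alpha_jz_j^0z_j^1+2\sum_j\zeta_j^2v^0+\abs{v^0}^2v^0\Bigr)=\sum_{n\geq0}\Omega_nv_ne^{in(y-2\tau)}+\Pi(\abs{v^0}^2v^0),
$$
because in this component $e^{in(y-2\tau)}$ belongs to $\Ker\calL$ exactly when $n\geq0$. So the $v$-component of \eqref{d5} is equation \eqref{pot} for $U$, written in the moving frame.

In the $z_j$-component, $P$ selects the frequency $\lambda=\gamma_j$. As the supports of the $\zeta_j$ are disjoint, the nonlinear terms are
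$$
P\Bigl(\alpha_jv^1\ov{z_j^0}+\alpha_jv^0\ov{z_j^1}+\bigl(\abs{v^0}^2-\tfrac12\zeta_j^2\bigr)z_j^0\Bigr)=\theta_jz_j^0,
$$
and this equals $i\partial_tz_j^0$.

\emph{Step 3: higher orders.}
Let $k\geq1$ and suppose that the terms of lower order have been found. By \eqref{d6}, $b_k$ equals $2\calL^{-1}Q(a_0,a_k)$ plus a known function. Then \eqref{d5} becomes
\begin{multline*}
i\partial_ta_k=\Lambda a_k+2PQ(a_k,b_0)+4PQ\bigl(a_0,\calL^{-1}Q(a_0,a_k)\bigr)
\\
+P\,d_wR(0,a_0)a_k+\text{a known function}.
\end{multline*}
The group $e^{-it\Lambda}$ is unitary on every Sobolev space in $(x,y,\tau)$, and the other terms define bounded real-linear operators on these spaces. So for every smooth datum in $\Ker\calL$ this equation has a solution on the whole of $[0,T]$, smooth in all variables. Restriction to $\tau=0$ is a bijection from the smooth elements of $\Ker\calL$ onto the smooth functions of $(x,y)$. We may therefore fix the datum by requiring
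\begin{equation}
a_k+b_{k-1}=0\quad\text{at }t=\tau=0.
\label{d7}
\end{equation}

\emph{Step 4: truncation.}
Let $\bw=\sum_{k=0}^5h^k(a_k+hb_k)$. Then \eqref{d5} and \eqref{d6} hold up to $O(h^6)$, and so \eqref{d4} holds up to $O(h^5)$, in every Sobolev norm. By \eqref{d7}, $\bw=a_0+h^6b_5$ at $t=\tau=0$. The substitution $y=Nx$, $\tau=Nt$ is uniformly bounded from a Sobolev space of high order into $L^2(X)\cap L^\infty(X)$, and each derivative in $x$ costs a factor $h^{-2}$.

Finally, on a function $f(x)e^{inNx}$ the operator $\abs{D}+D$ acts by applying $2n_+N+\Lambda$ to $f$, up to a Fourier multiplier whose symbol is bounded by $2\abs{\xi}$ and vanishes for $\abs{\xi}\leq N$. Since $\bw$ is smooth, this multiplier contributes $O(h^k)$ to $r$ in $H^1$, for every $k$. All three estimates follow.
\end{proof}

\subsection{The linearised system}

\begin{lemma}\label{lma.lin}
Let $h$ be small, and let $e$ be a smooth solution of
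\begin{equation}
i\partial_te=\calM e+2h^{-1}Q(w^0,e)+G
\label{d8}
\end{equation}
on $[0,t]$, $t\leq T$. Then $\norm{e(t)}\leq C\norm{e(0)}+C\int_0^t\norm{G(t')}\,dt'$.
\end{lemma}
\begin{proof}
Write $e=(\phi,\psi_1,\dots,\psi_J)$, and evaluate $v^0$ and $z_j^0$ at $y=Nx$, $\tau=Nt$. The system is
\begin{align*}
i\partial_t\phi&=(\abs{D}+D)\phi+2\sum_j\sigma_jz_j^0\psi_j+G_0,
\\
i\partial_t\psi_j&=\gamma_jN\psi_j+\sigma_j\ov{z_j^0}\phi+\sigma_jv^0\ov{\psi_j}+G_j.
\end{align*}
The terms containing $z_j^0$ cancel in the following combination:
\begin{equation}
\frac{d}{dt}\Bigl(\norm{\phi}^2+2\sum_j\norm{\psi_j}^2\Bigr)=4\sum_j\sigma_j\Im\int_Xv^0\ov{\psi_j}^2dx+O(\norm{e}\norm{G}).
\label{d9}
\end{equation}
To remove the remaining large term, set
$$
B_j=2\alpha_jh\sum_{n\geq0}\frac{v_ne^{inN(x-2t)}}{\gamma_j-n}.
$$
Then $B_j=O(h)$ and $\partial_tB_j+2i\gamma_jNB_j=4i\sigma_jv^0+O(h)$ in $L^\infty$. Moreover, $\norm{\partial_t\ov{\psi_j}-i\gamma_jN\ov{\psi_j}}\leq Ch^{-1}\norm{e}+\norm{G}$. It follows that
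\begin{equation}
\frac{d}{dt}\Re\int_XB_j\ov{\psi_j}^2dx=-4\sigma_j\Im\int_Xv^0\ov{\psi_j}^2dx+O(\norm{e}^2+\norm{e}\norm{G}).
\label{d10}
\end{equation}
For small $h$, the quantity
$$
\mathcal E=\norm{\phi}^2+2\sum_j\norm{\psi_j}^2+\sum_j\Re\int_XB_j\ov{\psi_j}^2dx
$$
is comparable to $\norm{e}^2$. By \eqref{d9} and \eqref{d10}, $\mathcal E'\leq C\mathcal E+C\mathcal E^{1/2}\norm{G}$, and we apply Gronwall's inequality.
\end{proof}

\subsection{Proof of Proposition~\ref{prp.eff}}

The smooth solution $w$ of \eqref{d3} with $w(0)=w^0(0)$ exists as long as it is bounded and $\abs{z_j}\leq\sigma_j/2$. The error $e=w-w^a$ satisfies \eqref{d8} with
$$
G=2h^{-1}Q(w^a-w^0,e)+h^{-1}Q(e,e)+R(h,w^a+e)-R(h,w^a)-r.
$$
Consider the maximal subinterval of $[0,T]$ starting at $0$ on which $\norm{e}_{L^\infty}\leq h$. There, by Lemma~\ref{lma.app},
$$
\norm{G}\leq C\norm{e}+Ch^5,\qquad\norm{\partial_xG}\leq C\norm{\partial_xe}+Ch^{-2}\norm{e}+Ch^3.
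$$
Lemma~\ref{lma.lin} and Gronwall's inequality give $\norm{e}\leq Ch^5$. Next, $\partial_xe$ satisfies \eqref{d8} with the source $\partial_xG+2h^{-1}Q(\partial_xw^0,e)$, whose last term has norm at most $Ch^{-3}\norm{e}$. The same argument gives $\norm{\partial_xe}\leq Ch^2$. Hence $\norm{e}_{L^\infty}\leq Ch^2$, and for small $h$ our subinterval is the whole of $[0,T]$. Thus $w=w^0+O(h)$ in $L^2\cap L^\infty$, which proves the proposition.
\qed

\section{Prescribing the potential: proof of Theorem~\ref{thm.ex}}\label{sec.e}

The reflection $x\mapsto-x$ reverses directions, so we may assume that $(U,\wt U)$ has direction $\iota=1$. Let $\omega_0>0$ be the shift of $\wt U$.

\subsection{The choice of the singular values}

\begin{lemma}\label{lma.tune}
For every $\eps>0$ there are functions $\zeta_1,\dots,\zeta_J$ with $\sum\norm{\zeta_j}^2<\eps^2$ and rational numbers $\nu_j>0$ with $2\nu_j\notin\bbZ$ such that the following holds. For $\beta\in\{0,\frac12\}$, the solution $U^\beta$ of \eqref{pot} with potential \eqref{d2} and datum $U(0)$ exists on $[0,T]$, and on this interval
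$$
\norm{U^0(t)-\wt U(t)}_{\calY}<\eps,\qquad\norm{U^{1/2}(t)-U(t)}_{\calY}<\eps.
$$
\end{lemma}
\begin{proof}
All solutions below have the datum $U(0)$, and distances are measured in $C([0,T];\calY)$.

\emph{Step 1: finitely many harmonics.}
If $X=\bbT$, let $\chi=1$. If $X=\bbR$, let $\chi(x)=\chi_0(x/J)$, where $\chi_0\in C_c^\infty(\bbR)$ is real and $\chi_0(0)=1$. Set $\Omega'_n=\omega_0\chi^2$ for $1\leq n\leq J$ and $\Omega_n'=0$ otherwise. As $J\to\infty$, the operators $\Omega'$ are uniformly bounded on $\Pi\calY$, and $\Omega'\wt U\to\omega_0(\wt U-\wt U_0)$ in $C([0,T];\calY)$. By Lemma~\ref{lma.st}, we can fix $J$ so that the solution $U'$ with potential $\Omega'$ exists on $[0,T]$ and is within $\eps/3$ of $\wt U$.

\emph{Step 2: disjoint supports.}
Choose real functions $\phi_1,\dots,\phi_J\in C^\infty(\bbT)$ with disjoint supports such that each $\phi_j^2$ has mean value one. For a large integer $K$, set
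$$
\Omega''_n(x)=\omega_0\chi(x)^2\phi_n(Kx)^2\quad\text{for }1\leq n\leq J,
$$
and $\Omega_n''=0$ otherwise. These functions are bounded in $W$ uniformly in $K$. Let us estimate the defect of $U'$ in the equation with potential $\Omega''$. Put $g_n=(\Omega'U')_n\in C([0,T];Y)$ and expand $\phi_n(x)^2=1+\sum_{k\neq0}c_{nk}e^{ikx}$. The translation $e^{-i(t-t')D}$ transforms $e^{ikK(x+t')}$ into $e^{ikK(x-t)}e^{2ikKt'}$. So the defect is at most
$$
\sum_{n=1}^J\sum_{k\neq0}\abs{c_{nk}}\sup_{0\leq t\leq T}\Bigl\lVert\int_0^te^{2ikKt'}e^{it'D}g_n(t')\,dt'\Bigr\rVert_Y.
$$
By the Riemann--Lebesgue lemma and dominated convergence, this tends to zero as $K\to\infty$. Fix a large $K$ so that the solution $U''$ with potential $\Omega''$ exists on $[0,T]$ and is within $\eps/3$ of $U'$.

\emph{Step 3: approaching the resonances.}
For a rational $\delta\in(0,1/4)$, set
$$
\nu_j=j-\delta,\qquad\zeta_j(x)=\Bigl(\frac{\delta\omega_0}{2j}\Bigr)^{1/2}\chi(x)\phi_j(Kx).
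$$
The potential \eqref{d2} becomes
$$
\Omega_n=\sum_{j=1}^J\frac{\delta}{j}\Bigl(1+\frac{j-\delta}{n-j+\delta-\beta}\Bigr)\Omega''_j.
$$
If $\beta=0$ and $n=j$, the coefficient of $\Omega_j''$ equals one. In all other cases $\abs{n-j+\delta-\beta}\geq1/4$, and the coefficient is at most $5\delta$ in modulus. So as $\delta\to0$, the operator $\Omega$ converges in norm to $\Omega''$ if $\beta=0$, and to zero if $\beta=1/2$. By Lemma~\ref{lma.st}, $U^0\to U''$ and $U^{1/2}\to U$. Since also $\norm{\zeta_j}\to0$, any sufficiently small $\delta$ will do.
\end{proof}

\subsection{Proof of Theorem~\ref{thm.ex}}

Take $\zeta_j$ and $\nu_j$ from Lemma~\ref{lma.tune}, and apply Proposition~\ref{prp.eff} to $U^0$ and to $U^{1/2}$. For every large $N$, we obtain solutions $(v^\beta,z^\beta)$ of \eqref{osc} with $\omega=0$ and $\omega=N$ respectively. They have the same initial data and the same constants $\sigma_j^2=2\nu_jN$, and they satisfy
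$$
\sup_t\norm{v^\beta(t,\cdot+t)-E_NU^\beta(t)}<\eps,\qquad\sup_t\sum_j\norm{z_j^\beta(t)}^2<\eps^2.
$$
Now apply Lemma~\ref{lma.lift} to both solutions, with one sufficiently small $\eta$. It gives solutions $V$ and $\wt V$ of \eqref{prof} with direction $-1$, with shifts $0$ and $N$, and with a common datum which is not constant in $y$. So $(V,\wt V)$ is admissible. By the triangle inequality and the bound $\norm{E_N\,\cdot\,}\leq\norm{\cdot}_{\calY}$,
$$
\norm{V-E_N\wt U}_T<3\eps,\qquad\norm{\wt V-E_NU}_T<3\eps.
$$
It remains to replace $\eps$ by $\eps/6$.
\qed

\section{Non-uniqueness in $L^2$: proof of Theorem~\ref{thm.L2}}\label{sec.f}

Let $f$ be smooth and let $\eps_0>0$. It suffices to find a datum $u_0$ with the stated property and with $\norm{u_0-f}\leq2\eps_0$.

\subsection{The induction}

The global smooth solution of \eqref{hw} with datum $f$, regarded as a profile independent of $y$, solves \eqref{prof} for every $\omega$. Let $g\neq0$ be a smooth function with $\norm{g}_Y\leq\eps_0$. If $\norm{g}_Y$ is small enough, then by Lemma~\ref{lma.st} the datum $f(x)+g(x)e^{iy}$ generates an admissible pair $(U^{(1)},\wt U^{(1)})$ with direction $1$ and shifts $0$ and $1$.

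Suppose that an admissible pair $(U^{(k)},\wt U^{(k)})$ has been constructed. Its datum is not constant in $y$, so by \eqref{prof} the time derivatives of $U^{(k)}$ and $\wt U^{(k)}$ at $t=0$ are different. Choose $t_k\in(0,T/k)$ such that
$$
d_k=\norm{U^{(k)}(t_k)-\wt U^{(k)}(t_k)}>0,
$$
and set $\eps_k=2^{-k-3}\min(\eps_0,d_1,\dots,d_k)$. Given $N_k$, write
$$
f_k=E_{N_k}U^{(k)},\qquad\wt f_k=E_{N_k}\wt U^{(k)},
$$
and let $u_k$ be the smooth solution of \eqref{hw} with datum $f_k(0)=\wt f_k(0)$. We choose $N_k$ so large that:
\begin{enumerate}[\rm (i)]
\item $\norm{u_k-f_k}_T<\eps_k$;
\item $\norm{f_k(t_k)-\wt f_k(t_k)}>d_k/2$;
\item there is an admissible pair $(U^{(k+1)},\wt U^{(k+1)})$ with
$$
\norm{U^{(k+1)}-\wt f_k}_T+\norm{\wt U^{(k+1)}-f_k}_T<\eps_k;
$$
\item if $k\geq2$, then $\norm{f_k-\wt f_{k-1}}_T+\norm{\wt f_k-f_{k-1}}_T<\eps_{k-1}$.
\end{enumerate}
Each condition holds for all large $N_k$. For (i), (ii) and (iii) this follows from Lemma~\ref{lma.av}, from \eqref{b1} and from Theorem~\ref{thm.ex} respectively. Condition (iv) follows from \eqref{b1} and from (iii) at the previous step, because $f_{k-1}$ and $\wt f_{k-1}$ are independent of $y$ and so are unchanged by $E_{N_k}$.

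\subsection{Passing to the limit}

By (iv), the two sequences
$$
\wt f_1,\ f_2,\ \wt f_3,\ f_4,\dots\qquad\text{and}\qquad f_1,\ \wt f_2,\ f_3,\ \wt f_4,\dots
$$
converge in $C([0,T];L^2)$. Denote their limits by $u$ and $\wt u$. By (i), $u_{2k}\to u$ and $u_{2k+1}\to\wt u$. The two sequences coincide at $t=0$, so $u(0)=\wt u(0)=:u_0$, and
$$
\norm{u_0-f}\leq\norm{g}+\sum_{k\geq1}\eps_k\leq2\eps_0.
$$
Finally, by (ii) and (iv),
$$
\norm{u(t_k)-\wt u(t_k)}\geq\frac{d_k}2-\sum_{l\geq k}\eps_l\geq\frac{d_k}4>0
$$
for every $k$. This proves Theorem~\ref{thm.L2}.
\qed

\section{Multiple singular values: proof of Theorem~\ref{thm.infl}}\label{sec.g}

Throughout this section $0<s<1/2$ and $\norm{f}_{\dot H^s}=\norm{\abs{D}^sf}_{L^2}$.

\subsection{Explicit solutions on the line}

For $n\geq1$, let
\begin{equation}
f_n(t,x)=\frac{2}{b_n(x)-2t+i},\qquad b_n(x)=x+\frac1n\sum_{k=1}^n\frac1{k/n-x}.
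\label{g1}
\end{equation}
The function $b_n$ is real on $\bbR$ and maps the upper half-plane into itself. So $f=f_n(t,\cdot)$ is rational, has no poles in the closed upper half-plane, and behaves like $2/x$ at infinity. Furthermore,
\begin{equation}
f+i=i\,\frac{b_n-2t-i}{b_n-2t+i}
\label{g2}
\end{equation}
is a Blaschke product of degree $n+1$. Therefore $\abs{f}^2=i(f-\ov f)$ on $\bbR$, and hence $\abs{f}^2f=if^2+f-\ov f$. Since $\partial_tf=f^2$, we obtain
\begin{equation}
i\partial_t(e^{-it}f)=e^{-it}\bigl(\abs{f}^2f+\ov f\bigr).
\label{g3}
\end{equation}
In particular, $e^{-it}f_n$ solves \eqref{sz} on the line. It is the solution given by the inverse formula of \cite{GP1} for a single singular value $1$ of multiplicity $n+1$. The case of multiplicity two goes back to Pocovnicu \cite{Po1}.

\begin{lemma}\label{lma.ratio}
Let $f_*(x)=2/(x+i)$. For each $n$, we have $\norm{f_n(t)}_{\dot H^s}\to\norm{f_*}_{\dot H^s}$ as $\abs{t}\to\infty$. On the other hand, $\sup_n\norm{f_n(0)}_{\dot H^s}=\infty$.
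\end{lemma}
\begin{proof}
Contour integration and the argument principle give
$$
\norm{f}^2=-2\lim_{R\to\infty}\Im\int_{-R}^Rf\,dx=4\pi,\qquad\norm{f}_{\dot H^{1/2}}^2=\int_\bbR(Df)\,\ov{(f+i)}\,dx=2\pi(n+1).
$$
As $\abs{t}\to\infty$, the function $f_n(t,x+2t)$ converges pointwise to $f_*(x)$. Since $\norm{f_*}^2=4\pi$, it converges in $L^2$, and by interpolation in $\dot H^s$.

Suppose that the sequence $f_n(0)$ is bounded in $H^s$. Then a subsequence converges weakly in $L^2$ and almost everywhere to some $f_\infty\in L^2_+$, and $\abs{f_\infty+i}=1$ almost everywhere. Weak convergence implies pointwise convergence in the upper half-plane, so
$$
f_\infty=\frac2{b_\infty+i},\qquad b_\infty(x)=x+\int_0^1\frac{da}{a-x}.
$$
On $(0,1)$ the boundary values of $b_\infty$ have imaginary part $\pi$. As in \eqref{g2}, this gives $\abs{f_\infty+i}<1$ on $(0,1)$, a contradiction.
\end{proof}

\subsection{Rescaling}

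Let $g$ be a rational function vanishing at infinity, with no poles in the closed upper half-plane. For $0<\ell\leq1$, set
$$
S_\ell g(x)=g(x/\ell)\quad\text{if }X=\bbR,\qquad S_\ell g(x)=g\bigl(\tfrac2\ell\tan\tfrac x2\bigr)\quad\text{if }X=\bbT.
$$
On the circle, $S_\ell g$ is a rational function of $e^{ix}$ with no poles in the closed unit disk. So in both cases $S_\ell g$ is smooth and has only non-negative frequencies. We write $\jap{\xi}=(1+\xi^2)^{1/2}$ and equip $H^1(X)$ with the norm
$$
\norm{v}_\ell=\ell^{-1/2}\norm{\jap{\ell D}v}.
$$
Uniformly in $\ell$, we have $\norm{vv'}_\ell\leq C\norm{v}_\ell\norm{v'}_\ell$ and $\norm{\phi v}_\ell\leq C\norm{\phi}_{W^{1,\infty}}\norm{v}_\ell$.

\begin{lemma}\label{lma.sc}
We have $\norm{S_\ell g}_\ell\leq C\sup_x\bigl(\jap{x}\abs{g(x)}+\jap{x}^2\abs{g'(x)}\bigr)$. If $a$ is continuous and $\abs{a(\xi)}\leq C\jap{\xi}$, then
$$
\ell^{-1/2}\norm{a(\ell D)S_\ell g}_{L^2(X)}\to\norm{a(D)g}_{L^2(\bbR)},\qquad\ell\to0.
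$$
\end{lemma}
\begin{proof}
On the line this is a change of variable. On the circle, let $g_\ell(x)=S_\ell g(\ell x)$ for $\abs{x}<\pi/\ell$. The function $\rho(x)=\frac2\ell\tan\frac{\ell x}2$ satisfies $\abs{\rho}\geq\abs{x}$ and $\rho'=1+\ell^2\rho^2/4$. If the supremum in the statement equals one, it follows that
$$
\abs{g_\ell(x)}\leq\jap{x}^{-1},\qquad\abs{g_\ell'(x)}\leq\jap{x}^{-2}+\ell^2\leq C\jap{x}^{-2}.
$$
This proves the first claim. Moreover, $g_\ell\to g$ and $g_\ell'\to g'$ pointwise. By dominated convergence, $\norm{S_\ell g-\phi(\cdot/\ell)}_\ell\to\norm{g-\phi}_{H^1(\bbR)}$ for every $\phi\in C_c^\infty(\bbR)$. So it suffices to prove the second claim with $\phi(\cdot/\ell)$ in place of $S_\ell g$ and $\phi$ in place of $g$. By Parseval's identity, this is the convergence of the Riemann sums of $\abs{a\widehat\phi}^2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm.infl}}

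By density, we may assume that $u_0$ is smooth. Let $u^b$ be the smooth local solution with datum $u_0$. We first consider \eqref{hw}.

\emph{Step 1: the perturbation.}
Let $M$ be large. By Lemma~\ref{lma.ratio}, we can fix $n$ so that for all large $\tau$ the function
$$
w(t)=e^{-i\kappa t}f_n(\kappa(t-\tau)),\qquad0\leq t\leq\tau,
$$
satisfies $\norm{w(\tau)}_{\dot H^s}>M^2\norm{w(0)}_{\dot H^s}$. Fix such a $\tau$. By \eqref{g3},
\begin{equation}
i\partial_tw=\kappa\abs{w}^2w+\kappa\ov g,\qquad g=e^{2i\kappa t}w.
\label{g4}
\end{equation}
This identity holds pointwise, so it is preserved by $S_\ell$. Set
\begin{equation}
c_0=\bigl(M\norm{w(0)}_{\dot H^s}\bigr)^{-1},\qquad A=c_0\ell^{s-1/2},\qquad\mu=A^2\ell=c_0^2\ell^{2s}.
\label{g5}
\end{equation}
As $\ell\to0$, we have $A\to\infty$ because $s<1/2$, and $\mu\to0$ because $s>0$. We look for the solution in the form
$$
u(t,x)=u^b(t,x)+Av(A^2t,x-t),\qquad v(0)=S_\ell w(0).
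$$
With $\calN(v)=\abs{v}^2v$, the equation for $v$ is
\begin{equation}
i\partial_tv=\Theta v+\kappa\bigl(\calN(v+\phi)-\calN(\phi)\bigr),\qquad\Theta=A^{-2}(\abs{D}-D).
\label{g6}
\end{equation}
Here $\phi(t,x)=A^{-1}u^b(A^{-2}t,x+A^{-2}t)$ is $O(1/A)$ in $W^{1,\infty}(X)$ for $0\leq t\leq\tau$.

\emph{Step 2: the defect.}
We apply Lemma~\ref{lma.st} to \eqref{g6} on $[0,\tau]$, with the norm $\norm{\cdot}_\ell$ and the approximate solution $S_\ell w$. Its norm and the Lipschitz constants are bounded uniformly in $\ell$. Since $\Theta S_\ell w=0$, equation \eqref{g4} shows that the defect is at most
$$
\frac CA+\sup_{0\leq t\leq\tau}\Bigl\lVert\int_0^te^{it'\Theta}\,\ov{S_\ell g(t')}\,dt'\Bigr\rVert_\ell.
$$
The integrand has frequencies $\xi\leq0$, where the symbol of $\Theta$ is $2\abs{\ell\xi}/\mu$. Let $a_\mu(\xi)=\min(1,\mu/\abs{\xi})$. Integrating by parts in $t'$ at each frequency with $\abs{\ell\xi}>\mu$, we bound the second term by
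$$
C\norm{a_\mu(\ell D)S_\ell g(0)}_\ell+C\int_0^\tau\norm{a_\mu(\ell D)S_\ell\partial_tg(t)}_\ell\,dt.
$$
For any fixed $\mu_0>0$, we have $a_\mu\leq a_{\mu_0}$ when $\ell$ is small. By Lemma~\ref{lma.sc} and dominated convergence, the upper limit of the last expression as $\ell\to0$ is at most
$$
C\norm{a_{\mu_0}(D)g(0)}_{H^1}+C\int_0^\tau\norm{a_{\mu_0}(D)\partial_tg(t)}_{H^1}\,dt,
$$
and this tends to zero with $\mu_0$. So the defect tends to zero. For small $\ell$, the solution $v$ therefore exists and is smooth on $[0,\tau]$, and $\sup_t\norm{v(t)-S_\ell w(t)}_\ell\to0$.

\emph{Step 3: the Sobolev norms.}
For each $t\in[0,\tau]$ we have $\norm{Av(t)}=O(\ell^s)$ and, by Lemma~\ref{lma.sc},
$$
\norm{Av(t)}_{\dot H^s}=c_0\ell^{-1/2}\norm{\abs{\ell D}^sv(t)}\to c_0\norm{w(t)}_{\dot H^s}.
$$
Let $t_*=\tau/A^2$. As $\ell\to0$, we obtain
$$
t_*\to0,\qquad\norm{u(0)-u_0}_{H^s}\to1/M,\qquad\liminf\norm{u(t_*)}_{H^s}\geq M-\norm{u_0}_{H^s}.
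$$
Since $M$ is arbitrary, the theorem is proved for \eqref{hw}.

\emph{Step 4: the Szeg\H{o} equation.}
Take $\kappa=1$ and $u(t,x)=u^b(t,x)+Av(A^2t,x)$. Then \eqref{g6} holds with $\Theta=0$ and with $\bbP_+$ applied to the nonlinearity. By \eqref{g4}, the defect of $S_\ell w$ is at most $C/A+\int_0^\tau\norm{\bbP_+\ov{S_\ell g(t)}}_\ell\,dt$. On the line the integrand vanishes. On the circle only the zero frequency contributes, so the integrand is at most $\norm{a_\mu(\ell D)S_\ell g(t)}_\ell$. As in Step 2, the defect tends to zero, and Step 3 is unchanged.
\qed

\subsection{Generic loss of regularity: proof of Corollary~\ref{cr.sz}}

The map $\Phi(t)$ is continuous on $L^2_+$, and the $H^s$ norm, with the value $+\infty$ allowed, is lower semicontinuous on $L^2$. Hence the sets
$$
\mathcal O(t,k)=\{u_0\in H^s_+:\norm{\Phi(t)u_0}_{H^s}>k\}
$$
are open in $H^s_+$. By Theorem~\ref{thm.infl}, the union of $\mathcal O(t,k)$ over $0<t<1/k$ is dense for every integer $k\geq1$. Baire's theorem gives the first statement.

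For the second one, it suffices to prove that $\mathcal O(t_0,k)$ is dense for each $t_0>0$ when $X=\bbR$. Take $w$ from Step 1 above, with $\kappa=1$. Set $A=(\tau/t_0)^{1/2}$ and define $\ell$ by \eqref{g5}. As $\tau\to\infty$, the constant $c_0$ has a positive limit by Lemma~\ref{lma.ratio}, so $\ell\to0$. Thus for large $\tau$ the exact solution $w_1(t,x)=Aw(A^2t,x/\ell)$ of \eqref{sz} satisfies
$$
\norm{w_1(0)}_{H^s}<2/M,\qquad\norm{w_1(t_0)}_{H^s}>M.
$$
Let $u^b$ be any smooth solution of \eqref{sz}; it is global by \cite{Po1}. As $x_0\to\infty$, the defect of $u^b(t,x)+w_1(t,x-x_0)$ in $H^1$ on $[0,t_0]$ tends to zero. By Lemma~\ref{lma.st}, its initial value belongs to $\mathcal O(t_0,k)$ if first $M$ and then $x_0$ are large enough. This initial value is within $2/M$ of $u^b(0)$ in $H^s$, which proves the density.
\qed

\end{document}
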